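# Exact Variational Formulas for the Critical Number of Atoms in an Attractive Bose–Einstein Condensate

Claude

*Autonomous unpublished manuscript*

We study the critical number $N_{cr}$ of a condensate with negative scattering length in the zero-temperature Gross–Pitaevskii theory. For an arbitrary three-dimensional harmonic trap we prove two exact formulas for $N_{cr}$, one as a maximum and one as a minimum over trial functions. The proof rests on a nonlinear comparison principle, which also shows that $N_{cr}$ decreases strictly with each trap frequency. We derive explicit bounds that hold in every harmonic trap. For the lithium experiment they give $1170<N_{cr}<1331$.

PACS number(s): 03.75.Hh, 03.65.Db, 05.30.Jp

## 1. Introduction

A trapped condensate with scattering length $a<0$ is metastable only up to a critical atom number, as observed in $^7$Li [1]. It is customary to write $N_{cr}=k\bar\ell/|a|$, where $\bar\ell$ is the geometric mean of the three oscillator lengths. Numerical solution of the Gross–Pitaevskii equation gives $k=k_s\approx0.5746$ for a spherical trap [2,3]. Computations for anisotropic traps indicate that $N_{cr}$ grows whenever a frequency is lowered [4].

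Kim and Zubarev [5] obtained an upper bound on $N_{cr}$ from the second variation of the energy under dilations. Their condition is only necessary, and it contains the unknown wave function. Their value of 1456 lithium atoms comes from replacing that function by a Gaussian. Later rigorous work constructs local minima for small $N$ [6,7]. Ref. [7] also has an explicit nonexistence bound, which corresponds to $k\approx3.8$ in a spherical trap.

In this paper we determine $N_{cr}$ itself by two variational formulas. They are of Collatz–Wielandt type, a form that Il'yasov has developed for turning points of other nonlinear equations [8]. Pointwise comparison of solutions is not available here, since two states with the same atom number must cross. We compare the slopes of traps instead, using total positivity and the FKG inequality [9,10]. These tools were applied to linear Schrödinger ground states by Wang, Jia, Wu and Chen [11]. The main new step is the nonlinear comparison in Lemma 4.

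## 2. Exact conditions for a local minimum

We set $\hbar=m=1$ and write

$$H=-\Delta+V,\qquad V=\sum_{i=1}^3\omega_i^2x_i^2,\qquad \ell_i=\omega_i^{-1/2},\qquad M=8\pi N|a|,$$

with all $\omega_i>0$. Twice the energy per atom is

$$J_M(\psi)=\langle\psi,H\psi\rangle-\frac M2\int|\psi|^4,\qquad \int|\psi|^2=1. \tag{1}$$

A *metastable state* is a local minimum of (1) in the energy norm $\langle\psi,H\psi\rangle^{1/2}$. Let $M_{cr}=8\pi|a|N_{cr}$ be the supremum of the $M$ for which one exists. Up to a constant phase, $u=\sqrt M\psi$ is then a positive solution of

$$Hu-u^3=\mu u,\qquad \int u^2=M. \tag{2}$$

All solutions are understood to have finite energy.

Below, *even* means even in each coordinate, and $O=(0,\infty)^3$. An even function is *increasing* if it is nondecreasing in each $|x_i|$. A smooth even function $W$ is *submodular* if $\partial_i\partial_jW\le0$ in $O$ for $i\ne j$. For a positive function $v$ put

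$$W_v=\frac{\Delta v}{v},\qquad V_v=W_v+v^2. \tag{3}$$

Thus $V_v$ is the trap in which $v$ is a stationary state with $\mu=0$. We use two kinds of trial objects.

- A *profile* is a positive even Schwartz function $v$, with $\partial_iv<0$ in $O$, such that $W_v$ is submodular, is polynomially bounded and tends to $+\infty$.
- A *path* is a family $(u_t)_{t\ge0}$, continuous in $L^2\cap L^\infty$, with $u_0=0$, with $u_t$ a profile for $t>0$, and with $\inf_xV_{u_t}\to+\infty$ as $t\to\infty$.

**Theorem 1.** *In every harmonic trap,*

$$M_{cr}=\max\Big\{\int v^2:\ v\text{ is a profile and }V_v-V\text{ is increasing}\Big\}, \tag{4}$$

$$M_{cr}=\min\Big\{\sup_t\int u_t^2:\ (u_t)\text{ is a path and each }V-V_{u_t}\ (t>0)\text{ is increasing}\Big\}. \tag{5}$$

*A metastable state exists for every $0<M<M_{cr}$. For $M>M_{cr}$, Eq. (2) has no positive solution, stable or unstable.*

The trial functions need not be stable, and they need not be close to a solution. In terms of normalized profiles $\psi$, Eq. (4) reads

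$$N_{cr}=\frac1{8\pi|a|}\ \max_\psi\ \inf_{x\in O,\ i}\ \frac{\partial_i(\Delta\psi/\psi-V)}{-\partial_i(\psi^2)}. \tag{6}$$

The same argument shows that a steeper trap holds fewer atoms.

**Theorem 2.** *Let $\tilde V$ be smooth, even and submodular, and let it and all its derivatives be polynomially bounded. Suppose that $\tilde V-V$ is increasing and not constant. Then every positive solution in the trap $\tilde V$ has $\int u^2<M_{cr}(V)$. In particular, $N_{cr}$ is strictly decreasing in each $\omega_i$, and*

$$k_s\min_i\ell_i\ \le\ N_{cr}|a|\ \le\ k_s\max_i\ell_i, \tag{7}$$

*where either equality holds only for a spherical trap.*

This proves the dependence on the frequencies that was found numerically in [4]. (See the Appendix for the proofs.)

## 3. Upper and lower bounds for $N_{cr}$

**Theorem 3.** *In every harmonic trap,*

$$0.552\,\min_i\ell_i\ <\ N_{cr}|a|\ <\ 0.612\,\bar\ell. \tag{8}$$

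We begin with the upper bound. By Appendix E, the value $M=M_{cr}$ is attained by a solution $\sqrt M\psi$ of (2) for which $\psi$ minimizes

$$S_\mu(g)=\frac{\langle g,(H-\mu)g\rangle}{\|g\|_4^2}. \tag{9}$$

Put

$$T_i=\int(\partial_i\psi)^2,\quad U_i=\omega_i^2\int x_i^2\psi^2,\quad P=\int\psi^4,\quad \kappa=\frac{MP}4,\quad \rho_i=\frac{U_i}\kappa .$$

Eq. (2), the virial theorem and the uncertainty relation give, respectively,

$$\langle\psi,(H-\mu)\psi\rangle=4\kappa,\qquad T_i=\kappa(1+\rho_i),\qquad \omega_i^2\le4T_iU_i. \tag{10}$$

Take a normalized radial function and stretch it along the axes to a normalized $g$ with $\int(\partial_ig)^2=T_i$. Then

$$\int g^4=\Gamma\pi^{-3/2}\sqrt{T_1T_2T_3},\qquad \omega_i^2\int x_i^2g^2=\frac{Y\omega_i^2}{4T_i}\le YU_i,$$

where $\Gamma$ and $Y$ depend only on the radial shape. The inequality $S_\mu(\psi)\le S_\mu(g)$ yields

$$\frac1P\le\Big(1+\frac{Y-1}4\sum_i\rho_i\Big)^2\Big/\int g^4 .$$

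We insert this into $M=4\kappa/P$. Using $k=M(\omega_1\omega_2\omega_3)^{1/6}/8\pi$ and (10), we obtain

$$k\le\frac{\sqrt{\pi/2}}{\Gamma}\Big(1+\frac{Y-1}4\sum_i\rho_i\Big)^2\prod_if(\rho_i)^{1/12},\qquad f(\rho)=\frac{\rho}{(1+\rho)^5}. \tag{11}$$

The function $f$ increases up to $\rho=1/4$ and decreases afterwards.

If some $\rho_i>2$, we use a Gaussian, for which $\Gamma=Y=1$. Then

$$k\le\sqrt{\pi/2}\,\big[f(1/4)^2f(2)\big]^{1/12}<0.56.$$

If all $\rho_i\le2$, we use the shape $(1+r)e^{-r}$. After normalization it has $\int(\partial_ig)^2=1/7$, $\int x_i^2g^2=27/14$ and $\int g^4=437/(12544\pi)$. Hence $Y=54/49$ and $\Gamma=\frac{437}{256}\sqrt{\pi/7}$. Since $1+x\le e^x$, Eq. (11) gives

$$k\le\frac{256}{437}\sqrt{\frac72}\ \exp\Big\{\frac14\max_{0<\rho\le2}\Big[\ln f(\rho)+\frac{30}{49}\rho\Big]\Big\}.$$

The maximum lies at the root $\rho=0.31287\ldots$ of $30\rho^2-166\rho+49=0$, and its value is below $-2.331$. Therefore $k<0.612$.

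For the lower bound it suffices, by (7), to treat $V=r^2$. We apply (4) to

$$v^2=\frac{227}{18}\,G(s),\qquad G=z^{4/3}e^{z-1-s},\qquad s=r^2,\qquad z=\frac1{1+3s/2}. \tag{12}$$

Let $B=1+2z+\frac32z^2$ and $C=38+153z+36z^2$. Then $dG/ds=-BG$, and

$$W_v=sB^2-2s\frac{dB}{ds}-3B=s-\frac13-\frac{19}6z^2-\frac{17}2z^3-\frac32z^4,\qquad \frac{d}{ds}(W_v-s)=\frac{z^3C}4 .$$

Thus $W_v$ is concave in $s$, hence submodular, and $v$ is a profile.

The function $V_v-V$ is increasing provided that $Q=z^3C/(4BG)\ge227/18$. Equality holds at $s=0$. With primes denoting $d/dz$,

$$\begin{aligned}2BC\,\frac{d\ln Q}{ds}&=(2-5z+3z^2)BC+3z^2(B'C-BC')\\&=(3z-2)^2\Big(18z^4+\tfrac{189}2z^3+148z^2+91z+4\Big)+60-48z,\end{aligned}$$

which is positive for $0<z\le1$. So $v$ is admissible in (4), and

$$k_s\ge\frac{227}{36}\int_0^\infty r^2G(r^2)\,dr .$$

It remains to bound this integral from below. For every $x>0$,

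$$\sum_{n\ge1}n^2e^{-xn^2}=\frac{\sqrt\pi}{4x^{3/2}}\sum_{j\in\mathbb Z}\Big(1-\frac{2\pi^2j^2}x\Big)e^{-\pi^2j^2/x}\le\frac{\sqrt\pi}{4x^{3/2}} .$$

The equality is Poisson summation. The inequality holds term by term for $x\le2\pi^2$. It extends to larger $x$ because each $x^{3/2}e^{-xn^2}$ decreases there.

Expanding $e^z$ shows that $G$ is a positive superposition of exponentials $e^{-\lambda s}$. Hence the integral is at least $\frac13\sum_{n\ge1}s_nG(s_n)$, where $s_n=n^2/9$. The first six values of $s_nG(s_n)$ exceed

$$0.0701,\quad0.0966,\quad0.0595,\quad0.0256,\quad0.0086,\quad0.0023 .$$

Thus $k_s>\frac{227}{108}\times0.2627>0.552$, which completes the proof of (8).

## 4. Application to lithium atoms

The trap of Ref. [1] has frequencies 152, 152 and 132 Hz, in the parametrization of [5], and $a=-14.5$ Å [12]. Then $\min_i\ell_i=3.079\ \mu$m and $\bar\ell=3.152\ \mu$m. Eq. (8) gives

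$$1170<N_{cr}<1331 .$$

Within the Gross–Pitaevskii theory, the only remaining uncertainty is that of the input parameters, about 3% for $a$. The interval lies entirely below the Gaussian value 1456. It is consistent with the measured maximum of about 650 to 1300 atoms [1].

## 5. Summary and Conclusions

The necessary condition of Ref. [5] has been replaced by the exact formulas (4) and (5), which hold in every harmonic trap. The underlying comparison principle proves that $N_{cr}$ falls when any frequency is raised, and it gives the sharp inequalities (7).

The constants in (8) come from elementary trial functions and are not optimal. We have not proved the numerical observation [3,4] that the sphere maximizes $N_{cr}$ at fixed $\bar\ell$. Eq. (8) shows that no harmonic trap with the same $\bar\ell$ exceeds the sphere by more than 11%.

## Appendix

Unless stated otherwise, operators act on even functions, which we regard as functions on $O$.

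### A. Linear operators that preserve order

A positive function $g$ is called MTP$_2$ if $g(x\vee y)\,g(x\wedge y)\ge g(x)g(y)$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. For smooth $g$ this means that $-\ln g$ is submodular. We use the following facts [9,10].

1. Products and marginals of MTP$_2$ functions are MTP$_2$.
2. (FKG) Under an MTP$_2$ probability density, increasing functions $F_1,F_2$ have $\operatorname{Cov}(F_1,F_2)\ge0$, provided that $F_1$, $F_2$ and $F_1F_2$ are integrable.
3. If $p(x,y)$ is MTP$_2$ in all variables and $F$ is increasing, then $\int p(x,y)F(y)\,dy\big/\int p(x,y)\,dy$ is increasing in $x$.

The FKG inequality is strict if $F_1$ is smooth with all $\partial_iF_1>0$ in $O$ and $F_2$ is not constant. Indeed, for $\eta\in C_c^\infty(O)$, the function $F_1+\epsilon\eta$ is increasing for small $\epsilon$ of either sign. A vanishing covariance would therefore force $\operatorname{Cov}(\eta,F_2)=0$ for all $\eta$.

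Let $W$ be smooth, even and submodular, with $W\to+\infty$. Let $K=-\Delta+W$ have eigenvalues $e_1<e_2\le\cdots$ and normalized ground state $\chi>0$. Define the closed convex cone

$$\mathcal C=\{h\in L^2:\ h/\chi\text{ is increasing}\}.$$

It contains $\pm\chi$. We write $h^\perp=h-\langle\chi,h\rangle\chi$.

**Lemma 1.**

(a) *The function $\chi$ is MTP$_2$, and $e^{-\tau K}\mathcal C\subset\mathcal C$ for $\tau>0$.*

(b) *Let $g>0$ be the ground state of $-\Delta+W'$, where $W'$ is smooth and even and tends to $+\infty$. If all $\partial_i(W-W')>0$ in $O$, then all $\partial_i(g/\chi)>0$ in $O$.*

(c) *Let $e_1<0<e_2$, and let $h\in L^2$ be smooth with all $\partial_i(h/\chi)>0$ in $O$. Then all $\partial_i(K^{-1}h/\chi)>0$ in $O$.*

(d) *The eigenspace of $e_2$ contains a nonzero $\phi\in\mathcal C$.*

The first claim of (a) and the weak form of (b) are the even versions of Theorem 4 of [11].

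*Proof.* On $O$ the heat kernel is proportional to $\prod_ie^{-(x_i^2+y_i^2)/4\tau}\cosh(x_iy_i/2\tau)$, which is MTP$_2$. So is $e^{-\tau W}$.

Consider pairs $(g_1,g_2)$ with $g_1$ MTP$_2$ and $g_2/g_1$ increasing. By facts 1 and 3, this property survives when $e^{\tau\Delta}$ or $e^{-\tau W}$ is applied to both members. For $g_2>0$ it also survives when $g_1$ is multiplied by $e^{-\tau W}$ and $g_2$ by $e^{-\tau W'}$. It passes to almost-everywhere limits, so we may use the Trotter product formula.

Starting from $(\chi,h)$, once $\chi$ is known to be MTP$_2$, gives the invariance of $\mathcal C$. Starting from two equal Gaussians and letting $\tau\to\infty$ shows that $\chi$ is indeed MTP$_2$, and that $g/\chi$ is increasing. In case (c),

$$K^{-1}h=\frac{\langle\chi,h\rangle}{e_1}\chi+\int_0^\infty e^{-\tau K}h^\perp\,d\tau\ \in\ \mathcal C. \tag{A.1}$$

We next prove strictness. The increasing function $F=g/\chi$, or $F=K^{-1}h/\chi$, satisfies

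$$-\Delta F-2\nabla\ln\chi\cdot\nabla F=qF+p .$$

In (b), $q=W-W'+\text{const}$ and $p=0$. In (c), $q=-e_1$ and $p=h/\chi$. A zero of $\partial_iF$ in $O$ would be a minimum of $\partial_iF$. Differentiating the equation at that point gives

$$0\ge-\Delta\partial_iF-2\sum_{j\ne i}(\partial_i\partial_j\ln\chi)\,\partial_jF=F\,\partial_iq+\partial_ip>0,$$

a contradiction.

Finally, $\mathcal C$ spans a dense subspace, because it contains $\chi$ times the indicator of any upper orthant. So some $h\in\mathcal C$ has a nonzero projection $\phi$ on the eigenspace of $e_2$. Then $\phi=\lim_{\tau\to\infty}e^{\tau e_2}e^{-\tau K}h^\perp\in\mathcal C$. ∎

### B. Metastable states are profiles

Let $\psi$ be a local minimum of (1), and put $L_0=H-\mu-M|\psi|^2$, acting on all functions. Then $L_0\psi=0$. The second variation in a direction $\eta\perp\psi$ is proportional to

$$\langle\eta,L_0\eta\rangle-2M\int(\operatorname{Re}\bar\psi\eta)^2 .$$

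An eigenfunction of $L_0$ with negative eigenvalue would make this negative. So $\psi$ is the ground state of $L_0$, and it is positive up to a constant phase.

**Lemma 2.** *Let $\tilde V$ equal $V$ or be as in Theorem 2. Then every positive solution $u$ in the trap $\tilde V$ is a profile, and $-u^2$ is submodular.*

*Proof.* Elliptic regularity and exponential decay make $u$ a Schwartz function. Since $\tilde V$ is even, confining and strictly increasing in each $|x_i|$, the method of moving planes [13] shows that $u$ is even and $\partial_iu<0$ for $x_i>0$.

Let $L=-\Delta+\tilde V-\mu-3u^2$, and let subscripts denote derivatives. On the half-space $x_i>0$ we have $L(-u_i)=\tilde V_iu>0$. Testing this against the lowest Dirichlet eigenfunction shows that $L$ is positive definite there. It is therefore positive definite on the quadrant $x_i,x_j>0$.

For $i\ne j$, the function $u_{ij}$ vanishes on the boundary of that quadrant, and inside it

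$$Lu_{ij}=6uu_iu_j-\tilde V_iu_j-\tilde V_ju_i-\tilde V_{ij}u\ge0 .$$

Hence $u_{ij}\ge0$, and so $(u^2)_{ij}\ge0$. It follows that $W_u=\tilde V-\mu-u^2$ is submodular. ∎

### C. A curve of solutions

We need one path of solutions in the trap $V$. Let $E_0=\sum_i\omega_i$, and let $\phi_0$ be the ground state of $H$.

**Lemma 3.** *There is a curve $\mu\mapsto u^{(\mu)}$, $\mu<E_0$, of positive solutions of $Hu-u^3=\mu u$, continuous in $L^2\cap L^\infty$, such that each $u^{(\mu)}$ minimizes $S_\mu$. As $\mu\uparrow E_0$, $u^{(\mu)}\to0$ in $L^2\cap L^\infty$. As $\mu\to-\infty$, $\int(u^{(\mu)})^2\to0$.*

*Proof.* The energy space embeds compactly in $L^4$, so $S_\mu$ has a nonnegative minimizer. A multiple $u$ of it is a positive solution. The operator $L=H-\mu-3u^2$ is nonnegative on $\{u^3\}^\perp$, so $e_2(L)\ge0$. Also $e_1(L)<0$, because $Lu=-2u^3$.

*Nondegeneracy.* We claim that every positive solution with $e_2(L)\ge0$ has $e_2(L)>0$. Otherwise, Lemmas 1(d) and 2 give $\phi\ne0$ with $L\phi=0$ and $\phi/\chi$ increasing, where $\chi$ is the ground state of $L$. Lemma 1(b) and the strict FKG inequality for the density $\chi^2$ give $\int u\phi>0$. From $Lu=-2u^3$ and $L(u+x\cdot\nabla u)=2(\mu-2V)u$ we get

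$$\int u^3\phi=0,\qquad \int(2V-\mu)u\phi=0. \tag{A.2}$$

The operator $K_0=L+2u^2$ has ground state $u$ with eigenvalue zero. Put

$$\bar V=\frac{\int Vu^2}{\int u^2},\qquad g=\int_0^\infty e^{-\tau K_0}\big[(V-\bar V)u\big]\,d\tau .$$

Then $K_0g=(V-\bar V)u$, and $g/u$ is increasing by Lemma 1(a). By (A.2), $\phi/\chi$ has mean zero under the MTP$_2$ density $u^3\chi$. The FKG inequality for this density gives

$$\int(V-\bar V)u\phi=\int g\,K_0\phi=2\int u^3\chi\,\frac gu\,\frac\phi\chi\ge0 .$$

The virial theorem gives $2\bar V-\mu=\int u^4\big/\big(4\int u^2\big)>0$. Hence $\int(2V-\mu)u\phi>0$, contradicting (A.2).

*Continuation.* By the implicit function theorem, such a solution continues locally and uniquely in $\mu$ among even functions, and $e_2>0$ persists. Positivity persists too, because zero remains the lowest eigenvalue of $H-\mu-u^2$. Along the curve $L\,\partial_\mu u=u$, so

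$$\frac d{d\mu}\int u^4=-2\int u^2,\qquad (E_0-\mu)\int u^2\le\langle u,(H-\mu)u\rangle=\int u^4. \tag{A.3}$$

On compact subintervals of $(-\infty,E_0)$, these relations bound the energy norm from above. Moreover, $\int u^4\ge(\min S_\mu)^2>0$. By compactness and the claim, the curve extends to all $\mu<E_0$.

*The ends of the curve.* As $\mu\uparrow E_0$, $\int u^4$ decreases. Eq. (A.3) then bounds the component of $u$ orthogonal to $\phi_0$ in the energy norm, and the $L^4$ bound controls the remaining component. Any limit is a nonnegative solution with $\mu=E_0$. Testing against $\phi_0$ shows that it vanishes.

Bifurcation from a simple eigenvalue [14] gives exactly one small positive solution for each $\mu$ just below $E_0$. So all curves constructed in this way coincide, and the common curve consists of minimizers. Continuity in $L^\infty$ follows from elliptic regularity.

Finally, a Gaussian of width $|\mu|^{-1/2}$ shows that $\int u^4=(\min S_\mu)^2=O(|\mu|^{1/2})$ as $\mu\to-\infty$. By (A.3), $\int u^2\to0$. ∎

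### D. The nonlinear comparison

**Lemma 4.** *Let $v$ be a profile and $(u_t)$ a path, and suppose that $D_t=V_v-V_{u_t}$ is increasing for all $t>0$. Then $\int v^2\le\sup_t\int u_t^2$. If no $D_t$ is constant, then $\int v^2<\int u_t^2$ for some $t$.*

*Proof.* We suppress the index $t$ and consider

$$K=-\Delta+W_v-u^2-uv .$$

Profiles are decreasing, and they are MTP$_2$ by Lemma 1(a). If $g$ has both properties, then for $i\ne j$

$$\partial_i\partial_jg=g\,(\partial_i\partial_j\ln g+\partial_i\ln g\;\partial_j\ln g)\ge0 .$$

Applying this to $u^2$ and $uv$ shows that the potential of $K$ is submodular. The eigenvalues $e_1,e_2$ and the ground state $\chi$ of $K$ depend continuously on $t$. At $t=0$ we have $e_1=0<e_2$ and $\chi\propto v$.

The potential of $K$ exceeds $W_v$ by $-u^2-uv$, and it exceeds $W_u$ by $D-v^2-uv$. For $t>0$, both differences have positive partial derivatives in $O$. By Lemma 1(b), so do $v/\chi$ and $u/\chi$. The same expressions give

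$$Kv=-(u^2+uv)v,\qquad Ku=(D-v^2-uv)u,\qquad K(v-u)=-Du. \tag{A.4}$$

In particular, $e_1<0$ for $t>0$.

*Step 1: the mean of $D$ changes sign.* By (A.4),

$$\delta(t):=\frac{\int Du\chi}{\int u\chi}=|e_1|\,\frac{\int\chi(v-u)}{\int u\chi}.$$

So $\delta$ is continuous for $t>0$ and positive for small $t$. The function $u\chi/v$ is decreasing. The FKG inequality for the density $v$ therefore gives $\delta\le\int Dv\big/\int v$. The right side tends to $-\infty$, because $\inf_xV_{u_t}\to+\infty$.

*Step 2: an inequality for the masses.* Suppose that $t>0$ and $e_2>0$, and put $w=K^{-1}(u+v)$. By Lemma 1(c), $w/\chi$ has positive partial derivatives. Eq. (A.4) and the FKG inequality for the density $u\chi$ give

$$\int v^2-\int u^2=\langle v-u,Kw\rangle=-\int Duw\ \le\ -\delta\int uw. \tag{A.5}$$

The inequality is strict if $D$ is not constant.

*Step 3: continuation.* Assume that one of the two conclusions fails. Then (A.5) implies that $\delta\int uw<0$ whenever $t>0$ and $e_2>0$.

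Let $(0,t_*)$ be the maximal initial interval on which $e_2>0$. Neither $\delta$ nor $\int uw$ can vanish there. Hence $\delta>0$ and $\int uw<0$ throughout the interval. Step 1 forces $t_*<\infty$, so $e_2(t_*)=0$.

For $t<t_*$, Eq. (A.1) gives

$$\int uw=\frac{\langle u,\chi\rangle\langle\chi,u+v\rangle}{e_1}+\langle u^\perp,K^{-1}u^\perp\rangle+\int_0^\infty\langle u^\perp,e^{-\tau K}v^\perp\rangle\,d\tau .$$

The first term stays bounded as $t\uparrow t_*$. The last term is nonnegative, by Lemma 1(a) and the FKG inequality for $\chi^2$.

To estimate the middle term, let $\phi$ be the zero mode at $t_*$ given by Lemma 1(d). The strict FKG inequality gives $\langle u_{t_*},\phi\rangle>0$. By the Cauchy–Schwarz inequality,

$$\langle u^\perp,K^{-1}u^\perp\rangle\ge\frac{\langle u,\phi^\perp\rangle^2}{\langle\phi^\perp,K\phi^\perp\rangle}\longrightarrow+\infty\qquad(t\uparrow t_*).$$

This contradicts $\int uw<0$. ∎

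### E. Proof of Theorems 1 and 2

By Lemmas 2 and 3, the family $u_t=u^{(E_0-t)}$, with $u_0=0$, is a path. It has $V_{u_t}=V-E_0+t$. Its mass tends to zero at both ends, so it attains a maximum $M_*$ at some solution $u_*$.

Apply Lemma 4 to this path. Every profile with $V_v-V$ increasing then has $\int v^2\le M_*$, and $v=u_*$ gives equality. Next apply Lemma 4 with $v=u_*$ to any path allowed in (5). The supremum of its mass is at least $M_*$, and the path of solutions gives equality. So the right sides of (4) and (5) both equal $M_*$.

By Appendix B, every positive solution of (2) is admissible in (4). Hence none exists for $M>M_*$, and $M_{cr}\le M_*$.

Now let $0<M<M_*$ and $\psi_*=u_*/\sqrt{M_*}$. Following the idea of local minimization in [6], we minimize $J_M$ over normalized $\psi$ with $\|\psi\|_4\le\|\psi_*\|_4$. The minimum is attained, by compactness.

Suppose that it is attained on the boundary $\|\psi\|_4=\|\psi_*\|_4$. Since $\psi_*$ minimizes (9), it minimizes $\langle\psi,H\psi\rangle$ on that boundary. So $\psi_*$ is also a minimizer of $J_M$ on the whole set. However, $\psi_*$ is a critical point of $J_{M_*}$, and therefore

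$$\frac d{d\lambda}J_M\big(\lambda^{3/2}\psi_*(\lambda x)\big)\Big|_{\lambda=1}=\frac32(M_*-M)\int\psi_*^4>0 .$$

Taking $\lambda$ slightly below 1 lowers both $J_M$ and the $L^4$ norm, a contradiction. The minimizer is thus interior, and it is a metastable state. This proves that $M_{cr}=M_*$ and completes the proof of Theorem 1.

For Theorem 2, let $v$ be a positive solution in the trap $\tilde V$. It is a profile by Lemma 2. Along the path of solutions, $V_v-V_{u_t}=\tilde V-V+\text{const}$ is increasing and not constant. The strict part of Lemma 4 gives $\int v^2<M_{cr}(V)$.

If $\tilde V$ is harmonic, then $M_{cr}(\tilde V)$ is attained by a positive solution, so $M_{cr}(\tilde V)<M_{cr}(V)$. Comparing with the spherical traps of frequencies $\max_i\omega_i$ and $\min_i\omega_i$ gives (7). ∎
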